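\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoSgen}{\mathrm{PoS}_{\mathrm{gen}}}
\newcommand{\PoSnet}{\mathrm{PoS}_{\mathrm{net}}}
\newcommand{\Chain}{\mathrm{Chain}}
\newcommand{\Fork}{\mathrm{Fork}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ent}{\mathrm{in}}
\newcommand{\ext}{\mathrm{out}}

\begin{document}
\title{The Limits of Coordination in Directed\\ Network Cost-Sharing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study cost sharing among $k$ selfish players who each choose a path in a directed network.
A designer who knows the whole instance decides how the cost of every edge is split among its users, with the aim of creating a cheap pure Nash equilibrium.
Chen, Roughgarden, and Valiant showed that the best achievable price of stability (PoS) lies between $3/2$ and the harmonic number $H_k$, and left the gap open.
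We prove a lower bound of $\Omega(\log k/\sqrt{\log\log k})$, which holds even in acyclic networks.
Hence no protocol achieves a constant PoS, and equal division is optimal up to a factor of $O(\sqrt{\log\log k})$.
For arbitrary strategy sets, we show that the best achievable PoS is exactly $H_k$.
Our networks are built from steps resembling the doublings that govern equilibria in joint replenishment games, nested so that no choice of cost shares can stop the resulting cascade.

\keywords{Network design \and Non-cooperative game \and Cost-sharing protocols \and Price of stability}
\end{abstract}

\section{Introduction}

The network design game of Anshelevich et al.~\cite{ADKTWR} is a basic model of selfish users who share an infrastructure.
Each of $k$ players chooses a path from her source to her sink, and the fixed cost of every used edge is divided among its users.
The quality of a division rule is commonly measured by the \emph{price of stability} (PoS), which compares the cheapest pure Nash equilibrium with the cheapest network.
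Under equal division the PoS is at most $H_k=1+\frac12+\dots+\frac1k$, and this is tight in directed networks~\cite{ADKTWR}.

Chen, Roughgarden, and Valiant~\cite{CRV} asked whether a better rule can be designed.
They consider \emph{separable protocols}, in which the shares on an edge add up to its cost and depend only on the set of its users.
Among \emph{uniform} protocols, which do not see the network, equal division is optimal in directed graphs.
A \emph{non-uniform} protocol may be tailored to the instance, and this can help a great deal.
When all players have the same sink, a non-uniform protocol achieves a PoS of $1$~\cite{CRV}.
In undirected networks with arbitrary terminals, one achieves a constant PoS~\cite{HHHS,GK}.

The remaining case is that of directed networks with arbitrary terminals.
Here the bounds of~\cite{CRV} place the best PoS between $3/2$ and $H_k$.
Harks, Huber, and Surek~\cite{HHS} single out the power of separable protocols as a leading open problem, and report that neither bound had moved in ten years.
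We know of no later improvement.
In particular, it has been open whether full knowledge of the instance always suffices for a constant PoS.

Our construction has an analogue in the work of Luo and Wang~\cite{LW} on joint replenishment games.
There, a retailer who doubles its replenishment interval skips half of its joint orders and incurs an extra private cost.
Luo and Wang show that each doubling is governed by a single threshold, and that a doubling by one retailer can only encourage doublings by the others.
The efficiency of a rule is thus decided by how far this \emph{cascade of doublings} runs.
Shares proportional to the retailers' holding costs stop it after one step and give a PoS of at most $1.25$, while holding costs tuned against the shares keep it running.
A similar cascade arises in our networks, where it can be arranged to run whatever the shares are.

\subsection{Our Contributions}

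We prove lower bounds against all separable protocols, including those that know the instance and have unlimited computing power.
Three questions organize the paper. They are treated in Sections~\ref{sec:general}, \ref{sec:gadgets}, and~\ref{sec:network}.

\begin{quote}
\textbf{\emph{Question 1: Does knowledge of the instance help when strategies are arbitrary sets of resources?}}
\end{quote}

In the worst case it does not help at all.
We show that the best achievable PoS is exactly $H_k$ for every $k$ (Theorem~\ref{thm:general}).
The short proof uses two features.
Every player can cheaply give up any small part of her resources, which limits what she can be charged.
Also, different players give up different parts, so that the resources stay in use.

Neither feature is easy to obtain with paths.
A path can only skip contiguous pieces, and disjoint skips can always be combined.
Moreover, an acyclic network orders the edges, and players can use this order to agree on which edges to abandon.
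This raises the second question.

\begin{quote}
\textbf{\emph{Question 2: Can a network limit what players pay for shared edges, without letting them agree cheaply on which edges to abandon?}}
\end{quote}

We construct random gadgets with both properties (Proposition~\ref{prop:gadget}).
Their basic component, the \emph{fork}, is a doubling step in which the player may skip either half of her shared edges.
Forks are placed sparsely at random scales, which prevents agreement.
One stage of forks would give a lower bound of order only $\sqrt{\log k}$.
The main new step is to nest stages.
The private costs that a player incurs in an inner stage count against her thresholds in the outer stage, so the losses of the stages multiply.

\begin{quote}
\textbf{\emph{Question 3: What is the best achievable PoS in directed networks?}}
\end{quote}

We glue the gadgets into an acyclic network in which every equilibrium of every separable protocol costs $\Omega(\log k/\sqrt{\log\log k})$ times the optimum (Theorem~\ref{thm:main}).
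This rules out a constant PoS and shows that the best achievable PoS is $(\log k)^{1-o(1)}$.
A factor of order $\sqrt{\log\log k}$ remains between our bound and $H_k$.
The result is asymptotic, and we have not tried to optimize its very small constant.

\subsection{Further Related Work}

\paragraph{Design of Cost-Sharing Protocols.}
The closest works are~\cite{CRV,HHS}.
The latter characterizes by a linear program the profiles that some separable protocol turns into an equilibrium, and our Lemma~\ref{lem:deviation} is the easy direction of that characterization.
Its two-player counterexamples already use two overlapping shortcuts that cannot be combined, and our fork is this Braess-type configuration.
Logarithmic lower bounds for separable protocols are known when the cost of a resource may depend on its load~\cite{vFH,HvF}, whereas our costs are fixed.
Resource-aware protocols see the network but not the set of players~\cite{CGLS}; our bounds apply to those that are budget-balanced.
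For equal division in undirected networks, Mamageishvili~\cite{Mam} recently proved that the PoS is $O((\log\log k)^2)$.

\paragraph{Joint Replenishment Games.}
The non-cooperative model is due to He et al.~\cite{HSWZ}, who analyze equal division.
Luo and Wang~\cite{LW} view an equilibrium as the end of a cascade of doublings, with one threshold per step.
In their model all retailers skip the same orders, so a common doubling eliminates these orders altogether.
Our players skip different edges, and this is what lets the cascade continue.

\paragraph{Techniques.}
We keep players inside their own gadgets by routing them along directions in convex position, a device known from lower bounds for shortcut sets and distance preservers~\cite{Hesse,CE}.
Lemma~\ref{lem:steering} bounds the influence of a player who controls a few random steps of a sequential process.
It is in the spirit of results on discrete control processes~\cite{LLS}, $p$-tampering~\cite{ACMPS}, and random-turn games~\cite{PSSW}. We prove the form we need directly.

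\section{Preliminaries}

\paragraph{Cost-Sharing Games.}
An instance has players $1,\dots,k$ and a finite set $E$ of resources with costs $c_e\ge0$.
Player $i$ has a family $\mathcal P_i\subseteq 2^E$ of strategies.
In a \emph{network instance}, $E$ is the edge set of a directed graph and $\mathcal P_i$ consists of the directed paths from a source $s_i$ to a sink $s_i'$.
We write $c(F)=\sum_{e\in F}c_e$ and $[m]=\{1,\dots,m\}$.
A profile $P=(P_1,\dots,P_k)$ has cost $C(P)=c(P_1\cup\dots\cup P_k)$, and $\OPT$ is the minimum cost of a profile.

\paragraph{Separable Protocols.}
A separable protocol $\xi$ specifies, for every resource $e$ and every nonempty set $U$ of players, shares $\xi_e(i,U)\ge0$ with $\sum_{i\in U}\xi_e(i,U)=c_e$.
The shares may depend on the instance in any way.
Under a profile $P$, player $i$ pays $\xi_e(i,U_e(P))$ for each $e\in P_i$, where $U_e(P)=\{j: e\in P_j\}$.

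\paragraph{Equilibria and Efficiency.}
An \emph{equilibrium} is a profile in which no player can lower her total payment by changing her strategy.
Let $\mathrm{NE}(I,\xi)$ be the set of equilibria of an instance $I$ under $\xi$. Define
\[
\PoSgen(k)=\sup_I\ \inf_\xi\ \min_{P\in \mathrm{NE}(I,\xi)}\frac{C(P)}{\OPT},
\]
where $I$ ranges over the instances with $k$ players and $\OPT>0$, and the minimum over the empty set is $\infty$.
Define $\PoSnet(k)$ in the same way, with $I$ ranging over network instances.
Under equal division, every instance has an equilibrium of cost at most $H_k\cdot\OPT$~\cite{ADKTWR}; the potential argument given there applies to arbitrary strategy sets.
Therefore
\begin{equation}\label{eq:upper}
\PoSnet(k)\le\PoSgen(k)\le H_k .
\end{equation}
We use the equilibrium condition only through the following threshold.

\begin{lemma}[cf.~\cite{HHS}]\label{lem:deviation}
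Let $P$ be an equilibrium under a separable protocol, and let $Q\in\mathcal P_i$.
Then player $i$ pays at most $c(Q\setminus P_i)$ in total for the resources in $P_i\setminus Q$.
\end{lemma}

\begin{proof}
If she switches to $Q$, the resources in $P_i\cap Q$ keep their users, so her shares on them do not change.
On each $e\in Q\setminus P_i$ she pays at most $c_e$.
The claim follows because the switch is not profitable. \qed
\end{proof}

\section{Arbitrary Strategy Sets}\label{sec:general}

We first settle the case without network structure.
In the instance below, each player can shrink her set of shared resources step by step, and the cost of each step is just too low for the remaining resources to be paid for.

\begin{theorem}\label{thm:general}
For every $k\ge1$, we have $\PoSgen(k)=H_k$.
\end{theorem}

\begin{proof}
By~\eqref{eq:upper} we only need the lower bound.
Fix an integer $M\ge1$ and $\varepsilon\in(0,1)$.
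The shared resources are the points $\omega\in[M]^k$, each of cost $M^{-k}$.
For every player $i$ and every $b\in\{0,\dots,M\}$ there is also a private resource $(i,b)$ of cost
\[
g(b)=\frac{1-\varepsilon}{k}\sum_{a=b+1}^{M}\frac{1-(1-a/M)^k}{a}.
\]
Player $i$ has one strategy for each $B\subseteq[M]$. It consists of $(i,|B|)$ and all $\omega$ with $\omega_i\in B$.
If everyone chooses $B=[M]$, the cost is $1$. Hence $0<\OPT\le1$.

Consider an equilibrium $(B_1,\dots,B_k)$ of any separable protocol.
Put $b_i=|B_i|$ and $p_i=b_i/M$, and let $x_i$ be the payment of player $i$ for shared resources.
For $a\in B_i$, Lemma~\ref{lem:deviation} applied to $B_i\setminus\{a\}$ shows that she pays at most $g(b_i-1)-g(b_i)$ for the points with $\omega_i=a$.
Summing over $a\in B_i$ gives $x_i\le\frac{1-\varepsilon}{k}(1-(1-p_i)^k)$.
The used shared resources cost $1-\prod_i(1-p_i)$ and are paid in full. By the AM--GM inequality,
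\[
1-\prod_i(1-p_i)=\sum_i x_i\le(1-\varepsilon)\Big(1-\frac1k\sum_i(1-p_i)^k\Big)\le(1-\varepsilon)\Big(1-\prod_i(1-p_i)\Big).
\]
This forces $p_i=0$ for all $i$, so the equilibrium costs $k\,g(0)$.
As $M\to\infty$, this Riemann sum tends to $(1-\varepsilon)\int_0^1\frac{1-(1-p)^k}{p}\,dp=(1-\varepsilon)H_k$.
Now let $\varepsilon\to0$. \qed
\end{proof}

\section{Doubling Gadgets}\label{sec:gadgets}

This section builds the part of the network that one player sees.
We define gadgets and the operation of adding a stage (Section~\ref{sec:gadget-def}).
We then show that a stage lowers the player's contribution to shared edges (Section~\ref{sec:leverage}), and that a random stage keeps these edges hard to avoid (Section~\ref{sec:blocking}).
Finally, we nest stages (Section~\ref{sec:nesting}).

\subsection{Introducing Gadgets}\label{sec:gadget-def}

A \emph{gadget} $X$ is a directed acyclic graph with an entry $\ent(X)$ and an exit $\ext(X)$.
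Some of its edges are \emph{ports}; they are numbered from $0$ and will later be shared with other players.
The other edges are \emph{private} and have nonnegative costs.
A \emph{bypass} is a private edge of cost $1$ from the entry to the exit.

The base gadget $\Gamma_0$ is a path of three edges from the entry to the exit, together with a bypass.
The middle edge of the path is a port, and the two outer edges are private with cost $0$.
Further gadgets are formed by adding a bypass and by the following operations.
\begin{itemize}
\item For $\alpha>0$, the gadget $\alpha X$ is $X$ with all private costs multiplied by $\alpha$.
\item $\Chain(X)$ consists of disjoint copies $X_0,X_1$ of $\frac12X$ and a private \emph{link} of cost $0$ from $\ext(X_0)$ to $\ent(X_1)$.
\item $\Fork(X,d)$ consists of disjoint copies $X_0,X_1$ of $X$, the same link, and two private \emph{shortcuts} of cost $d$ each. One leads from $\ent(X_0)$ to $\ent(X_1)$, and the other from $\ext(X_0)$ to $\ext(X_1)$.
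\end{itemize}
In a chain or a fork, the entry is $\ent(X_0)$, the exit is $\ext(X_1)$, and the ports of $X_0$ are numbered before those of $X_1$.
By induction, every gadget formed in this way has three properties.
\begin{enumerate}
\item[(G1)] The ports are vertex-disjoint and contain neither the entry nor the exit. Each port is the only edge leaving its tail and the only edge entering its head.
\item[(G2)] Every directed path meets ports in increasing order.
\item[(G3)] Some entry--exit path uses no private edge of positive cost.
\end{enumerate}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=left:{entry}] (a) at (0,0) {};
\node[v] (b) at (3,0) {};
\node[v] (c) at (5,0) {};
\node[v,label=right:{exit}] (d) at (8,0) {};
\draw[->,line width=1.6pt] (a) -- node[below] {$X_0$} (b);
\draw[->] (b) -- node[above] {$0$} (c);
\draw[->,line width=1.6pt] (c) -- node[above] {$X_1$} (d);
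\draw[->] (a) to[bend left=35] node[above] {$d$} (c);
\draw[->] (b) to[bend right=35] node[below] {$d$} (d);
\end{tikzpicture}
\caption{The gadget $\Fork(X,d)$. Thick arrows stand for copies of $X$.}
\label{fig:fork}
\end{figure}

Figure~\ref{fig:fork} shows a fork.
An entry--exit path either traverses both copies and the link, or traverses one copy and one shortcut.
It cannot skip both copies.
Taking a shortcut corresponds to doubling a replenishment interval: the player keeps half of her ports and pays $d$ privately.
Until she does so, she cannot be charged more than $d$ in either copy.

\begin{definition}\label{def:stage}
Let $X$ be a gadget, let $S\subseteq[m]$ have $t$ elements, and let $\lambda>0$ and $\tau\in(0,1)$.
Put $d_r=\frac12(1+\lambda)^{-r}$ for $r\ge0$, and $r(h)=|S\cap[h]|$.
Let $X^0=X$, and for $h=1,\dots,m$ let
\[
X^h=\begin{cases}\Fork(X^{h-1},d_{r(h)})&\text{if }h\in S,\\ \Chain(X^{h-1})&\text{if }h\notin S.\end{cases}
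\]
The \emph{stage} over $X$ with data $(m,S,\lambda,\tau)$ is the gadget $\frac{4\lambda}{\tau}X^m$ with a bypass added.
\end{definition}

A stage contains $2^m$ scaled copies of $X$.
The numbers of the ports that belong to each copy do not depend on $S$.

\subsection{Limiting the Contribution to Ports}\label{sec:leverage}

A \emph{route} in $X$ is an entry--exit path with a nonnegative payment on each of its edges, where the payment on a private edge equals its cost.
We write $x$ for the total payment on ports, $g$ for the total payment on private edges, and $\pi=x+g$.
A route is \emph{stable} if, for every private edge $(u,v)$ of $X$ with both ends on the path, the payments between $u$ and $v$ add up to at most the cost of $(u,v)$.
If a stable route traverses a copy of a smaller gadget, then its restriction to that copy is stable.
The stable routes of $\alpha X$ are those of $X$ with all payments multiplied by $\alpha$.

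\begin{definition}
A gadget has \emph{baseline} $w\ge0$ and \emph{leverage} $L>0$ if every stable route satisfies $\pi\le1$ and $x\le w+\pi/L$.
\end{definition}

Thus, beyond the baseline, only a $1/L$ fraction of the player's payment can go to ports.
The gadget $\Gamma_0$ has baseline $0$ and leverage $1$, because of its bypass.
A stage multiplies the leverage by $1/(2\lambda)$.

\begin{lemma}\label{lem:leverage}
If $X$ has baseline $w$ and leverage $L$, then the stage in Definition~\ref{def:stage} has baseline $w'$ and leverage $L'$, where
\[
L'=\frac{L}{2\lambda}\qquad\text{and}\qquad w'L'=\frac2\tau\Big(2^twL+(1+\lambda)^{-t}\Big).
\]
\end{lemma}

\begin{proof}
We show by induction on $h$ that every stable route in $X^h$ satisfies, with $r=r(h)$,
\begin{align}
x&\le 2^rw+\pi/L,\label{eq:a}\\
x&\le 2^rw+(2d_r+2\lambda g)/L.\label{eq:b}
\end{align}
For $h=0$, both follow from the hypothesis, since $\pi\le1=2d_0$.

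Suppose $h\notin S$.
Doubling the payments on either half of the route gives a stable route in $X^{h-1}$.
The pair $(x,g)$ is the average of the pairs of these two routes, so both inequalities carry over.

Suppose $h\in S$ and the route traverses both copies.
Adding~\eqref{eq:a} for the two copies gives~\eqref{eq:a} for $X^h$.
Stability with respect to the two shortcuts bounds the total payment in each copy by $d_r$.
Hence $\pi\le2d_r$, and~\eqref{eq:b} follows from~\eqref{eq:a}.

Suppose $h\in S$ and the route takes a shortcut.
Its restriction to the remaining copy has port payment $x$ and private payment $g-d_r$, so~\eqref{eq:a} is inherited.
Since $d_{r-1}=(1+\lambda)d_r$, inequality~\eqref{eq:b} for that copy gives
\[
x\le2^{r-1}w+\frac{2d_{r-1}+2\lambda(g-d_r)}{L}=2^{r-1}w+\frac{2d_r+2\lambda g}{L}.
\]
This completes the induction.

Now take a stable route in the stage. The bypass gives $\pi\le1$.
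If the route uses the bypass, then $x=0$.
Otherwise it is a stable route in $\frac{4\lambda}{\tau}X^m$, and~\eqref{eq:b} together with $g\le\pi$ yields
\[
x\le\frac{4\lambda}{\tau}\Big(2^tw+\frac{(1+\lambda)^{-t}}{L}\Big)+\frac{2\lambda}{L}\pi=w'+\frac{\pi}{L'}.
\]
\qed
\end{proof}

\subsection{Preventing Agreement on Ports}\label{sec:blocking}

A low contribution is harmless if the players can all move cheaply to a small common set of ports.
We show that randomly placed forks prevent this.

For a set $R$ of port numbers, let $\kappa(X,R)$ be the minimum private cost of an entry--exit path of $X$ that uses only ports in $R$.
We say that $X$ is \emph{blocked under $R$} if $\kappa(X,R)\ge1$.
For example, $\Gamma_0$ is blocked exactly when its port is not in $R$.

Index the copies of $X^h$ in $X^m$ by the strings $z\in\{0,1\}^{m-h}$, so that copy $z$ consists of the copies $z0$ and $z1$ of $X^{h-1}$.
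Let $R_z$ be the part of $R$ in copy $z$, renumbered from $0$.
For a function $f$ on $\{0,1\}^m$, put $f_0=f$ and
\begin{equation}\label{eq:val}
f_h(z)=\begin{cases}\min\{f_{h-1}(z0),f_{h-1}(z1)\}&\text{if }h\in S,\\ \frac12\big(f_{h-1}(z0)+f_{h-1}(z1)\big)&\text{if }h\notin S.\end{cases}
\end{equation}
Let $\val_S(f)$ be the value of $f_m$ at the empty string.

\begin{lemma}\label{lem:blocking}
In Definition~\ref{def:stage}, assume $\lambda t\ge1$.
For $z\in\{0,1\}^m$, let $f(z)=1$ if $X$ is blocked under $R_z$, and $f(z)=0$ otherwise.
If $\val_S(f)\ge\tau$, then the stage is blocked under $R$.
\end{lemma}

\begin{proof}
Put $\sigma_r=1+d_1+\dots+d_r$.
We claim that $\kappa(X^h,R_z)\ge\sigma_{r(h)}f_h(z)$ for all $h$ and $z$.
This is clear for $h=0$.
For $h\ge1$, write $r=r(h)$ and $\kappa_b=\kappa(X^{h-1},R_{zb})$ for $b\in\{0,1\}$.
If $h\notin S$, then $\kappa(X^h,R_z)=(\kappa_0+\kappa_1)/2$, and the claim follows.
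If $h\in S$, let $v=f_h(z)\le1$. Both $\kappa_0$ and $\kappa_1$ are at least $\sigma_{r-1}v$, and $d_r\le\sigma_{r-1}$. Hence
\[
\kappa(X^h,R_z)=\min\{\kappa_0+\kappa_1,\ d_r+\kappa_0,\ d_r+\kappa_1\}\ge\min\{2\sigma_{r-1}v,\ d_r+\sigma_{r-1}v\}\ge\sigma_rv .
\]
This proves the claim.
Since $(1+\lambda)^t\ge1+\lambda t\ge2$, we have $\sigma_t\ge\frac{1-(1+\lambda)^{-t}}{2\lambda}\ge\frac1{4\lambda}$.
Therefore $\frac{4\lambda}{\tau}\kappa(X^m,R)\ge1$. The bypass also costs $1$. \qed
\end{proof}

The next lemma says that a few random forks are unlikely to make the value very small.
Its proof, in Appendix~\ref{app:steering}, rests on the fact that a level which is a fork with probability $p$ lowers the expected logarithm of the value by at most $p^2$.

\begin{lemma}\label{lem:steering}
Let $f:\{0,1\}^m\to\{0,1\}$ have mean $\mu$, let $1\le t\le m/8$, and let $\tau\in(0,1)$.
If $S$ is a uniformly random $t$-element subset of $[m]$, then
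\[
\Pr[\val_S(f)\ge\tau]\ \ge\ \mu-\frac{4t^2/m+1}{\ln(1/\tau)}-\exp(-t/4).
\]
\end{lemma}

\subsection{Nesting the Stages}\label{sec:nesting}

We now apply the stage construction repeatedly, with independent random sets $S$.

\begin{proposition}\label{prop:gadget}
For every integer $\theta\ge10$ there are an integer $D\le2^{\theta+60}$, a number $L\ge2^\theta/\sqrt\theta$, and a random gadget $\Gamma$ with $2^D$ ports such that:
\begin{enumerate}
\item for every outcome of $\Gamma$, every stable route satisfies $x\le2/L$;
\item for every set $R$ of port numbers, $\Pr[\Gamma\text{ is blocked under }R]\ge\frac78-|R|/2^D$.
\end{enumerate}
\end{proposition}

The parameters are chosen and checked in Appendix~\ref{app:gadget}. The reasoning behind them is as follows.
Call $\ln\frac1{wL}$ the \emph{range} of a gadget.
By Lemma~\ref{lem:leverage}, a stage with $t$ forks needs a range of about $t\ln2$, and leaves a range of about $\lambda t$ provided that $\ln(1/\tau)\ll\lambda t$.
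The product of leverage and range therefore drops by a factor of about $2\ln2<\sqrt2$ per stage.
Our aim is to turn an initial range of order $D$ into leverage with few stages.
For such $\tau$, Lemma~\ref{lem:steering} requires $m$ to be of order at least $t/\lambda$, and all stages together have only $D$ levels.
This allows the leverage to be roughly squared in each stage.
So about $\log_2\log_2D$ stages suffice, and the total loss is $O(\sqrt{\log D})$.

\section{Directed Networks}\label{sec:network}

We now prove our main result.

\begin{theorem}\label{thm:main}
For every $k$ with $\log_2\log_2k\ge73$, there is an acyclic network instance with $k$ players in which every equilibrium of every separable protocol costs at least
\[
2^{-68}\,\frac{\log_2k}{\sqrt{\log_2\log_2k}}\cdot\OPT .
\]
In particular, $\Omega(\log k/\sqrt{\log\log k})\le\PoSnet(k)\le H_k$.
\end{theorem}

We first glue the gadgets together (Section~\ref{sec:glue}) and then bound the cost of equilibria (Section~\ref{sec:cost}).

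\subsection{Gluing the Gadgets}\label{sec:glue}

Fix $\theta\ge10$, and take $D$, $L$, and $\Gamma$ from Proposition~\ref{prop:gadget}. Put
\[
n=2^D,\qquad K=32n,\qquad q=nK^2,\qquad k_0=Kq^2=2^{7D+25}.
\]
For each \emph{layer} $\ell\in\{0,\dots,n-1\}$ and each \emph{position} $y\in\mathbb Z_q^2$, create a \emph{shared edge} $e_{\ell,y}$ of cost $256/L$.
These $nq^2$ edges are vertex-disjoint, and their total cost is $8k_0/L$.

There is one player for each pair $(y,a)\in\mathbb Z_q^2\times[K]$, so there are $k_0$ players. We call $a$ the \emph{direction} of the player.
She receives her own gadget, which is an outcome of $\Gamma$.
Port $\ell$ of her gadget is identified, together with its endpoints, with the shared edge in layer $\ell$ at position $y+\ell\,(a,a^2)$.
All other vertices of different gadgets are distinct.
Her source and sink are the entry and exit of her gadget.
Note that each shared edge is a port of exactly one player of each direction.

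The vectors $(a,a^2)$ are in convex position, so a player who leaves her gadget can never reach her sink.

\begin{lemma}\label{lem:confine}
The network is acyclic, and every path from a player's source to her sink lies in her own gadget.
\end{lemma}

For a set $R$ of shared edges, let $\rho(R)=|R|/(nq^2)$.
A player is \emph{blocked under $R$} if her gadget is blocked under the set of its ports that lie in $R$.
Since there are many more players than shared edges, one choice of gadgets works for all $R$ at once.

\begin{lemma}\label{lem:union}
The gadgets can be chosen so that, for every set $R$ of shared edges, at least $(\frac34-\rho(R))k_0$ players are blocked under $R$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:network}.

\subsection{The Cost of Equilibria}\label{sec:cost}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\theta=\lfloor\log_2\log_2k\rfloor-63\ge10$, and build the network above with the gadgets of Lemma~\ref{lem:union}.
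We have $\log_2k_0=7D+25\le2^{\theta+63}\le\log_2k$.
Add $k-k_0$ players, each with her own isolated edge of cost $0$. They do not affect the argument.

By (G3), buying all shared edges and the private edges of cost $0$ connects every player.
Hence $\OPT\le8k_0/L$.
Also $\OPT>0$, because every entry--exit path uses a port or a bypass.

Let $P$ be an equilibrium of any separable protocol.
By Lemma~\ref{lem:confine}, a private edge can be used only by its owner, who then pays its full cost.
So the path and the payments of each player form a route in her gadget.
This route is stable.
Indeed, let $(u,v)$ be a private edge of her gadget with both ends on her path. By acyclicity, $u$ precedes $v$.
If she uses the edge, there is nothing to prove.
Otherwise, apply Lemma~\ref{lem:deviation} to the path in which this edge replaces the part between $u$ and $v$.

Let $R$ be the set of shared edges used in $P$.
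These edges are paid in full, and by Proposition~\ref{prop:gadget} each player pays at most $2/L$ for them. Thus
\[
\rho(R)\cdot\frac{8k_0}{L}\le\frac{2k_0}{L},\qquad\text{that is,}\qquad\rho(R)\le\frac14 .
\]
By Lemma~\ref{lem:union}, at least $k_0/2$ players are blocked under $R$.
Each of them uses only ports in $R$, so she uses private edges of total cost at least $1$.
Therefore $C(P)\ge k_0/2$, and
\[
\frac{C(P)}{\OPT}\ge\frac L{16}\ge\frac{2^\theta}{16\sqrt\theta}\ge2^{-68}\frac{\log_2k}{\sqrt{\log_2\log_2k}} .
\]
The upper bound on $\PoSnet(k)$ is~\eqref{eq:upper}. \qed
\end{proof}

\section{Conclusion}

We have shown that tailoring a separable protocol to the instance cannot give a constant price of stability in directed networks.
In the worst case it improves on equal division by a factor of at most $O(\sqrt{\log\log k})$, and for arbitrary strategy sets it gives no improvement.
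This contrasts with single-sink networks, undirected networks, and joint replenishment, where suitable shares achieve a constant.

It remains open whether $\PoSnet(k)=\Theta(\log k)$.
Our construction loses a factor of about $2\ln2$ in each of its $O(\log\log\log k)$ stages, because a fork halves the set of ports in a single step.
We do not know whether a finer step can be realized with paths, or whether a protocol can exploit this loss.

\newpage
\appendix
\section{Missing Proofs in Section~\ref{sec:gadgets}}

\subsection{Proof of Lemma~\ref{lem:steering}}\label{app:steering}

\begin{proof}
Let $p=2t/m\le\frac14$. We first show that for all $a,b>0$,
\begin{equation}\label{eq:twopoint}
(1-p)\ln\frac{a+b}2+p\ln\min\{a,b\}\ \ge\ \frac{\ln a+\ln b}2-p^2 .
\end{equation}
By symmetry and scaling, we may take $a=1+\delta$ and $b=1-\delta$ with $0\le\delta<1$.
On this interval, $-\ln(1-\delta)\ge\delta+\delta^2/2$ and $\ln(1+\delta)\le\delta-\delta^2/4$.
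Hence the left side of~\eqref{eq:twopoint} minus $(\ln a+\ln b)/2$ equals
\[
-\Big(\frac12-p\Big)\ln(1-\delta)-\frac12\ln(1+\delta)\ \ge\ -p\delta+\Big(\frac38-\frac p2\Big)\delta^2\ \ge\ -p\delta+\frac{\delta^2}4\ \ge\ -p^2 .
\]

Let $S'$ contain each element of $[m]$ independently with probability $p$, and define $f_h$ by~\eqref{eq:val} with $S'$ in place of $S$.
Let $A_h$ be the expectation of the average of $\ln(f_h(z)+\tau)$ over $z\in\{0,1\}^{m-h}$.
The event $h\in S'$ is independent of $f_{h-1}$, and both operations in~\eqref{eq:val} commute with adding $\tau$.
So~\eqref{eq:twopoint} gives $A_h\ge A_{h-1}-p^2$, and hence $A_m\ge A_0-p^2m$.

Write $V=\val_{S'}(f)\in[0,1]$ and $\Lambda=\ln(1+1/\tau)$.
Subtracting $\ln\tau$ from both sides of the last inequality gives
\[
\mathbb E\,\ln(1+V/\tau)\ge\mu\Lambda-p^2m .
\]
The quantity $\ln(1+V/\tau)$ is at most $\Lambda$, and it is less than $1$ when $V<\tau$.
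Thus $\Lambda\Pr[V\ge\tau]+1\ge\mu\Lambda-p^2m$.
Since $p^2m=4t^2/m$ and $\Lambda\ge\ln(1/\tau)$, we obtain
\begin{equation}\label{eq:binomial}
\Pr[V\ge\tau]\ge\mu-\frac{4t^2/m+1}{\ln(1/\tau)} .
\end{equation}

It remains to pass from $S'$ to $S$.
If $|S'|\ge t$, choose $S$ uniformly among the $t$-element subsets of $S'$.
Otherwise choose it uniformly among those of $[m]$.
By symmetry, $S$ is uniformly distributed.
Both operations in~\eqref{eq:val} are monotone and a minimum is at most an average, so $S\subseteq S'$ implies $\val_S(f)\ge V$.
Finally, $|S'|$ is binomial with mean $2t$, and the Chernoff bound gives $\Pr[|S'|<t]\le\exp(-t/4)$.
Together with~\eqref{eq:binomial}, this proves the lemma. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gadget}}\label{app:gadget}

\begin{proof}
\emph{Parameters.}
Let $J\ge1$ be the largest integer with $\sum_{j=1}^{J-1}(2^j+10)\le\theta-10$.
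This inequality implies $2^J\le\theta$.
Put $\beta_j=2^j+10$ for $1\le j<J$, and $\beta_J=\theta-\sum_{j<J}\beta_j$.
By the choice of $J$, we have $10\le\beta_j\le2^j+20$ for all $j\in[J]$.
Let $t_{J+1}=2^{20}$, and for $j=J,\dots,1$ define
\[
b_j=2^{\beta_j},\qquad t_j=b_jt_{j+1},\qquad \lambda_j=\frac{0.7}{b_j},\qquad \tau_j=\exp\Big(-\frac{t_{j+1}}{1000}\Big),\qquad m_j=2^{j+16}b_jt_j .
\]
Then
\begin{equation}\label{eq:params}
t_1=2^{\theta+20},\qquad\lambda_j<0.001,\qquad\lambda_jt_j=0.7\,t_{j+1}\ge1,\qquad t_j\le m_j/8 .
\end{equation}
Let $S_1,\dots,S_J$ be independent, where $S_j$ is a uniformly random $t_j$-element subset of $[m_j]$.
Let $\Gamma_j$ be the stage over $\Gamma_{j-1}$ with data $(m_j,S_j,\lambda_j,\tau_j)$, and put $\Gamma=\Gamma_J$.
It has $2^D$ ports, where $D=m_1+\dots+m_J$.

\emph{Size.}
Since $\sum_{i<j}\beta_i=2^j-2+10(j-1)$, we have
\[
b_jt_j=2^{\beta_j-\sum_{i<j}\beta_i}\,t_1\le2^{32-10j}\,t_1 .
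\]
Hence $m_j\le2^{48-9j}t_1$ and $D\le2^{40}t_1=2^{\theta+60}$.

\emph{Property 1.}
Start from $(w_0,L_0)=(0,1)$, and let $(w_j,L_j)$ be the baseline and leverage of $\Gamma_j$ given by Lemma~\ref{lem:leverage}.
They do not depend on the random sets.
Put $L=L_J$. Since $1.4<\sqrt2$ and $2^J\le\theta$,
\[
L=\prod_{j=1}^J\frac{b_j}{1.4}=\frac{2^\theta}{1.4^J}\ge\frac{2^\theta}{\sqrt\theta}.
\]
We claim that
\begin{equation}\label{eq:range}
w_jL_j\le\exp(-0.695\,t_{j+1})\qquad\text{for }0\le j\le J .
\end{equation}
This is trivial for $j=0$. Assume it for $j-1$. From $\ln2<0.694$ and $\lambda_j<0.001$ we get
\[
2^{t_j}w_{j-1}L_{j-1}\le\exp(-0.001\,t_j)\le\exp(-\lambda_jt_j)\le(1+\lambda_j)^{-t_j}.
\]
Moreover, $\ln(1+\lambda_j)\ge0.999\lambda_j$, so~\eqref{eq:params} gives $(1+\lambda_j)^{-t_j}\le\exp(-0.699\,t_{j+1})$.
By Lemma~\ref{lem:leverage} and $t_{j+1}\ge2^{20}$,
\[
w_jL_j\le\frac4{\tau_j}(1+\lambda_j)^{-t_j}\le4\exp(-0.698\,t_{j+1})\le\exp(-0.695\,t_{j+1}).
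\]
This proves~\eqref{eq:range}. In particular $w_J\le1/L$, so every stable route in $\Gamma$ has $x\le w_J+\pi/L\le2/L$.

\emph{Property 2.}
Let $\varepsilon_j$ be the error term of Lemma~\ref{lem:steering} in stage $j$. Using $\exp(-t_j/4)\le4/t_j\le4/t_{j+1}$, we get
\[
\varepsilon_j=\frac{4t_j^2/m_j+1}{\ln(1/\tau_j)}+\exp(-t_j/4)\le\frac{4000}{2^{j+16}}+\frac{1004}{t_{j+1}}\le2^{-j-4}+\frac{2^{10}}{t_{j+1}} .
\]
As $t_{j+1}\ge2^{20+J-j}$, it follows that $\sum_j\varepsilon_j\le2^{-4}+2^{-9}<\frac18$.

We show by induction on $j$ that, for every set $R$ containing a fraction $\rho$ of the port numbers of $\Gamma_j$,
\begin{equation}\label{eq:blocked}
\Pr[\Gamma_j\text{ is blocked under }R]\ge1-\rho-(\varepsilon_1+\dots+\varepsilon_j).
\end{equation}
For $j=0$ this holds with equality.
For $j\ge1$ and $z\in\{0,1\}^{m_j}$, let $f(z)$ indicate whether $\Gamma_{j-1}$ is blocked under $R_z$, and let $\mu$ be the mean of $f$.
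The sets $R_z$ are fixed, and their densities have average $\rho$.
So the induction hypothesis gives $\mathbb E\,\mu\ge1-\rho-\sum_{i<j}\varepsilon_i$.
The function $f$ is determined by $S_1,\dots,S_{j-1}$ and is therefore independent of $S_j$.
Conditioned on these sets, Lemmas~\ref{lem:blocking} and~\ref{lem:steering} show that $\Gamma_j$ is blocked under $R$ with probability at least $\mu-\varepsilon_j$.
Their hypotheses hold by~\eqref{eq:params}.
Taking expectations proves~\eqref{eq:blocked}, and the case $j=J$ gives Property~2. \qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:network}}\label{app:network}

\subsection{Proof of Lemma~\ref{lem:confine}}

\begin{proof}
A directed walk splits into shared edges and maximal stretches of private edges.
By (G1), two consecutive private edges cannot meet at an endpoint of a shared edge.
Every other vertex belongs to a single gadget, so each stretch lies in a single gadget.
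Two successive shared edges of the walk are ports of the gadget that contains the stretch between them.
By (G2), the second lies in a higher layer than the first.
Since the gadgets are acyclic, so is the network.

Consider a path from the source to the sink of a player $i$ with direction $a$.
Its first and last stretches lie in her gadget.
If it has at most one shared edge, we are done.
Otherwise, let its shared edges lie in layers $\ell_0<\dots<\ell_r$.
For $j\in[r]$, put $\Delta_j=\ell_j-\ell_{j-1}$, and let $a_j$ be the direction of the player who owns the stretch between layers $\ell_{j-1}$ and $\ell_j$.
Along this stretch the position changes by $\Delta_j(a_j,a_j^2)$.
The first and last shared edges are ports of player $i$, so
\[
\sum_{j=1}^r\Delta_j\,(a_j,a_j^2)\equiv\Big(\sum_{j=1}^r\Delta_j\Big)(a,a^2)\pmod q .
\]
All coordinates on both sides lie between $0$ and $(n-1)K^2<q$, so equality holds over the integers.
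It follows that $\sum_j\Delta_j(a_j-a)^2=0$, and hence $a_j=a$ for all $j$.
Each shared edge is a port of only one player with direction $a$.
By induction along the path, every stretch therefore belongs to player $i$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:union}}

\begin{proof}
Draw the gadgets of the $k_0$ players independently from the distribution of $\Gamma$.
Fix a set $R$ of shared edges, and let $\rho_i$ be the fraction of the ports of player $i$ that lie in $R$.
Each $\rho_i$ is independent of the draw.
Every shared edge is a port of exactly $K$ players, so the average of the $\rho_i$ is $K|R|/(nk_0)=\rho(R)$.

By Proposition~\ref{prop:gadget}, the number of blocked players is a sum of $k_0$ independent indicators with expectation at least $(\frac78-\rho(R))k_0$.
By Hoeffding's inequality, it is smaller than $(\frac34-\rho(R))k_0$ with probability at most
\[
\exp\big(-2k_0/8^2\big)=\exp(-k_0/32)=\exp(-nq^2).
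\]
There are $2^{nq^2}$ sets $R$, and $2^{nq^2}\exp(-nq^2)<1$.
Hence some draw satisfies the claim for all of them. \qed
\end{proof}

\end{document}
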